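\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newdefinition{notation}{Notation}
\newdefinition{remark}{Remark}
\newproof{proof}{{\bf Proof}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\begin{frontmatter}

\title{Blow-up rate, blow-up set and universal profile of solutions for a superlinear pseudoparabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how nonnegative solutions of $\partial_tu-\Delta\partial_tu=\Delta u+V(x,t)u^p$, $p>1$, blow up in $\R^n$. Below the Sobolev exponent $p_S$, every solution that blows up at a time $T$ does so at the rate $(T-t)^{-1/(p-1)}$, and its blow-up set is either the whole space or empty. No symmetry or finite energy is assumed, and the potential may be unbounded and time-dependent. When $V=1$ and the initial value vanishes at infinity, the rescaled solution converges uniformly to a single translate of the ground state of $-\Delta Q+Q=Q^p$. Such a solution therefore blows up at every point, unlike a solution of the heat equation. The range of $p$ is sharp: for $p\geq p_S$, blow-up from these data is always of type II. For large $p$ and $n\geq3$, radially nonincreasing solutions of finite energy blow up at one point only. The main tools are quantitative forms of the Gidas--Spruck Liouville theorem and of the Pohozaev identity.
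\end{abstract}

\end{frontmatter}

\section{Introduction}

We describe how solutions $u=u(x,t)\geq0$ of the pseudoparabolic Cauchy problem
\begin{align}\label{Main}
\begin{cases}
\partial_tu-\Delta\partial_tu=\Delta u+V(x,t)u^p&x\in\R^n,\ t>0,\\
u(x,0)=u_0(x)&x\in\R^n,
\end{cases}
\end{align}
become unbounded in finite time. Here $n\geq1$, $p>1$ and $V>0$. Throughout, $T$ is the maximal existence time and
\[
\alpha=\frac1{p-1},\qquad p_S=\frac{n+2}{n-2}\ \ (n\geq3),\qquad p_S=\infty\ \ (n=1,2).
\]

Equation (\ref{Main}) is the semilinear heat equation with the viscous term $\Delta\partial_tu$ added; see \cite{AKS} for its physical origins. A recurring question is whether this term changes the behavior of solutions. So far the answer has mostly been negative. For $V=1$, Cao, Yin and Wang \cite{CYW} showed that the Fujita exponent is still $1+2/n$, and the second critical exponent is unchanged as well \cite{YCZ}. Khomrutai treated unbounded potentials in \cite{K15} for $p>1$ and in \cite{K16} for $0<p<1$. The latter paper is our starting point. It estimates the rate at which solutions become unbounded when $V\sim\lambda(t)|x|^\sigma$, and it asks how the viscous term affects this rate. In those estimates the viscosity enters only through the constants.

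For $p>1$ the same question concerns the behavior near the blow-up time. For the heat equation with $V=1$ and $p<p_S$, it is answered by the theory of Giga and Kohn \cite{GK87,GK89}; see also \cite{Q21,QS}. The rate is $(T-t)^{-\alpha}$, the quantity $((p-1)(T-t))^\alpha u$ tends to $1$ at each blow-up point, and decaying solutions have a compact blow-up set. The pseudoparabolic literature contains many blow-up criteria and bounds for $T$ \cite{AKS,CYW,Levine,XuSu,YCZ}. On bounded domains there are also two-sided bounds for the growth of energy norms of low-energy solutions; see \cite{SHL} and its references. We know of no earlier result that determines the pointwise rate, the blow-up set or the profile for (\ref{Main}). The equation has no scaling and no smoothing effect, and the monotonicity formula of Giga and Kohn is not available.

We now state what is proved. The potential is assumed to be positive and $C^1$, and for each $\tau>0$ there should be $L\geq1$ such that
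\begin{align}\tag{H1}\label{H1}
|\nabla V|+|\partial_tV|\leq LV,\qquad V(x,t)\leq L(1+|x-y|)^LV(y,t)\qquad(x,y\in\R^n,\ 0\leq t\leq\tau).
\end{align}
An example is $V=\lambda(t)(1+|x|^2)^{\sigma/2}$ with $\sigma\in\R$ and a positive $C^1$ function $\lambda$. The initial value is any continuous function with $0\leq u_0\leq CV(\cdot,0)^{-\alpha}$. In the example this is the weight $|x|^{\sigma/(1-p)}$ that also governs the sublinear case \cite{K16}.

After the preliminaries of Section \ref{Sec:Prelim}, we prove in Section \ref{Sec:Liou} the key estimate. It is a quantitative Liouville theorem: for $p<p_S$, the weighted $L^{p+1}$ norm of any $v\geq0$ is controlled by the size of $\Delta v+Vv^p$ in a weighted $H^{-1}$ space. In Section \ref{Sec:Rate} this estimate takes the place of a monotonicity formula. It yields, for $p<p_S$ and every solution with $T<\infty$,
\[
c\leq(T-t)^\alpha\sup_xV(x,T)^\alpha u(x,t)\leq C\qquad\mbox{for $t$ near $T$},
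\]
where $c,C>0$ depend only on $n,p,L$ (Theorem \ref{Thm:Rate}). It follows that either every point is a blow-up point or no point is (Theorem \ref{Thm:Set}).

In Section \ref{Sec:Profile} we take $V=1$ and assume
\begin{align}\tag{H2}\label{H2}
T<\infty,\qquad\limsup_{|x|\to\infty}u_0(x)<((p-1)T)^{-\alpha}.
\end{align}
This holds for every blow-up solution whose initial value vanishes at infinity. Our main result is Theorem \ref{Thm:Profile}. If $p<p_S$, then there are $x_0\in\R^n$ and $\gamma>0$ such that
\begin{align}\label{Profile}
\sup_{x\in\R^n}\left|((p-1)(T-t))^\alpha u(x,t)-Q(x-x_0)\right|\leq C(T-t)^\gamma,
\end{align}
where $Q$ is the positive radial decaying solution of $-\Delta Q+Q=Q^p$. So all these solutions have the same profile, and they blow up at every point of $\R^n$. An arbitrarily small viscosity thus changes both the profile and the blow-up set (Remark \ref{Rem:Visc}). If $p\geq p_S$, then (\ref{H2}) forces $(T-t)^\alpha\|u(t)\|_\infty$ to be unbounded (Theorem \ref{Thm:II}). The restriction $p<p_S$ is therefore sharp.

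Blow-up at every point is not an automatic consequence of the nonlocal form of the equation. In Section \ref{Sec:Single} we show that for $n\geq3$ and $p>p_*(n)$, every radially nonincreasing $H^1$ solution with $T<\infty$ stays bounded in $H^1$ and blows up only at the origin (Theorem \ref{Thm:Single}). We do not determine the blow-up set for $p_S\leq p\leq p_*$.

Several ingredients come from elsewhere. The combination of energy dissipation with an elliptic Liouville theorem is in the spirit of \cite{GK87,Q21}. We use the concavity argument of Levine \cite{Levine} and the doubling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS}. The decomposition into ground states is that of Lions \cite{Lions}, and their interaction is estimated as in Bahri and Li \cite{BahriLi}. Convergence to a single ground state as $t\to\infty$ is known for parabolic flows such as $\partial_tu=\Delta u-u+u^p$. See \cite{CdPE,FP} for compactly supported data and the recent paper of Restrepo \cite{Restrepo} for general data. The last part of our proof of (\ref{Profile}) belongs to this circle of ideas.

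\section{Preliminaries}\label{Sec:Prelim}

\subsection{Notation and basic results}

\begin{notation}\
\begin{itemize}
\item[(i)] $\BB_r(x)$ is the ball of radius $r$ about $x$, and $\BB_r=\BB_r(0)$. We write $\|\varphi\|_{q,ul}=\sup_x\|\varphi\|_{L^q(\BB_1(x))}$.
\item[(ii)] $X$ is the Banach space of continuous $\varphi$ with $\sup_xV(x,0)^\alpha|\varphi(x)|<\infty$. For $V=1$ it is the space $BC$ of bounded continuous functions.
\item[(iii)] If $T<\infty$, then $L$ is the constant in (\ref{H1}) for $\tau=T$, and $\omega(x)=V(x,T)^\alpha$. For $T-t\leq1$, the ratio $V(x,t)^\alpha/\omega(x)$ lies between $e^{-\alpha L}$ and $e^{\alpha L}$.
\item[(iv)] A point $x$ is a \emph{blow-up point} if $u$ is unbounded in every neighborhood of $(x,T)$. Blow-up is of \emph{type I} if $(T-t)^\alpha\|\omega u(t)\|_\infty$ is bounded, and of \emph{type II} otherwise.
\end{itemize}
\end{notation}

The condition $p<p_S$ is equivalent to $\frac{p-1}{p+1}<\frac2n$. When it holds, put $\gamma_0=\frac12\big(\frac2n-\frac{p-1}{p+1}\big)$, $q_0=p+1$ and $1/q_{j+1}=(1/q_j-\gamma_0)_+$. Then
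\begin{align}\label{Boot}
\frac p{q_j}-\frac1{q_{j+1}}<\frac2n,\qquad q_j=\infty\ \mbox{ after finitely many steps}.
\end{align}

We quote the following elliptic results.

\begin{lemma}\label{Lem:Ell}\
\begin{enumerate}
\item[(1)] If $1<p<p_S$, the only nonnegative classical solution of $-\Delta U=U^p$ in $\R^n$ is $U=0$ \cite{GS}.
\item[(2)] If $p\geq p_S$, the equation $-\Delta U+U=U^p$ has no solution $0\leq U\in H^1\cap L^\infty$ other than $0$. If $1<p<p_S$, its nonzero solutions in this class are the translates of one positive, radially decreasing function $Q$, which decays exponentially together with its first two derivatives \cite{BL,GNN,Kwong}.
\item[(3)] The kernel of $-\Delta+1-pQ^{p-1}$ in $H^1$ is spanned by $\partial_1Q,\dots,\partial_nQ$ \cite{CGNT,Kwong}.
\end{enumerate}
\end{lemma}

The concavity argument will be used in the following form.

\begin{lemma}\label{Lem:Conc}
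Let $z$ be a $C^1$ curve in a Hilbert space, defined on $[s_0,\infty)$, and let $N=\|z\|^2$, $D=\|z'\|^2$. If $c_1,c_2>0$ and $c_1c_2>2$, there is no positive $C^1$ function $H$ on $[s_0,\infty)$ with $H'\geq c_1D$ and $c_2H\leq\sqrt{ND}$.
\end{lemma}

\begin{proof}
Suppose there is one. Then $N,D>0$ and $H'/H\geq c_1c_2\sqrt{D/N}\geq\frac12c_1c_2N'/N$. Hence $N\leq CH^{2/(c_1c_2)}$ and $H'\geq c_1c_2^2H^2/N\geq cH^{2-2/(c_1c_2)}$. The last exponent exceeds $1$, so $H$ becomes infinite at a finite $s$. \qed
\end{proof}

\subsection{The Bessel potential operator}

Let $\CB=(1-\Delta)^{-1}$, with kernel $B$. The kernel is positive and radially decreasing, and $\int B=1$. It is comparable to $|x|^{(1-n)/2}e^{-|x|}$ for $|x|\geq1$. Near the origin it is comparable to $1$, $|\log|x||$ or $|x|^{2-n}$ when $n=1$, $n=2$ or $n\geq3$. Its gradient is integrable and decays exponentially; see \cite{AS}.

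By (\ref{H1}), $\CB$ and $\nabla\CB$ are bounded on $X$. For $\tilde B=(1+|x|)^{\alpha L}B$, Young's inequality on unit cubes gives
\begin{align}\label{Young}
\|\tilde B*\varphi\|_{r,ul}\leq C\|\varphi\|_{q,ul}\qquad\mbox{if}\quad 0\leq\frac1q-\frac1r<\frac2n .
\end{align}
We also have $\langle\CB f,\varphi\rangle_{H^1}=\int f\varphi$ and $\|\CB f\|_{H^1}\leq\|f\|_2$.

\subsection{Solutions and similarity variables}

Let $0\leq u_0\in X$. A \emph{solution} of (\ref{Main}) is a function $0\leq u\in C^1([0,T);X)$ with $u(0)=u_0$ and
\begin{align}\label{ODE}
\partial_tu+u=\CB(u+Vu^p).
\end{align}
For $\mu=e^tu$ this reads
\begin{align}\label{mu}
\partial_t\mu=\CB\big(\mu+e^{(1-p)t}V\mu^p\big).
\end{align}
Integration in time gives the mild formulations used in \cite{CYW,K16}. Since $V^\alpha\cdot Vu^p=(V^\alpha u)^p$, the right side of (\ref{mu}) is Lipschitz on bounded subsets of $X$. It is also order preserving. Picard iteration therefore gives a unique maximal solution, ordered data give ordered solutions, and $u$ is unbounded in $X$ if $T<\infty$.

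\begin{lemma}\label{Lem:Lower}
If $T<\infty$, then $\liminf_{t\to T}(T-t)^\alpha\|\omega u(t)\|_\infty\geq c(n,p,L)>0$.
\end{lemma}

\begin{proof}
Let $m(t)=\max\{1,\|\omega u(t)\|_\infty\}$. By (\ref{ODE}), $m(t_2)\leq m(t_1)+C\int_{t_1}^{t_2}m^p$ for $t_1<t_2$ near $T$. So $m$ needs a time at least $c\,m(t)^{1-p}$ to pass from $m(t)$ to $2m(t)$. Since $m$ is unbounded, $T-t\geq c\,m(t)^{1-p}$. \qed
\end{proof}

When $T<\infty$ we define $s$, $\eps$ and $v$ by
\[
\eps=(p-1)(T-t)=e^{-(p-1)s},\qquad v=e^{-s}u=((p-1)(T-t))^\alpha u .
\]
The space variable is not rescaled. We have $dt/ds=\eps$ and $s\to\infty$ as $t\to T$, and (\ref{ODE}) becomes
\begin{align}\label{v}
v_s+(1+\eps)v=\CB(Vv^p+\eps v).
\end{align}
In Sections \ref{Sec:Rate} and \ref{Sec:Profile} a prime denotes $d/ds$.

\section{A quantitative Liouville theorem}\label{Sec:Liou}

\begin{proposition}\label{Prop:Liou}
Let $1<p<p_S$. Let $W,\rho$ be positive locally Lipschitz functions on $\R^n$ with $|\nabla W|\leq LW$ and $|\nabla\rho|\leq\rho$. Suppose that $v\geq0$ and $b$ are continuous, $|b|\leq W^{-\alpha}$, $G,g\in L^2_{loc}$, and
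\begin{align}\label{EllEq}
-\Delta(v-b)=Wv^p+\Div G+g
\end{align}
in the sense of distributions. Then, with $C=C(n,p,L)$,
\[
\int\rho Wv^{p+1}\leq C\int\rho\left(|G|^2+g^2+W^{-2\alpha}\right).
\]
\end{proposition}

\begin{proof}
Put $\beta=2\alpha$, so that $\beta(p+1)=2(\beta+1)>n$. Since $p<p_S$, we can fix $q\in(1,2)$ with
\begin{align}\label{q}
q(\beta+1)>n,\qquad\frac1q-\frac1{p+1}<\frac1n.
\end{align}
Let $Z=W^\alpha v$ and $h=|G|+|g|$, and define
\[
r(x)=\sup\Big\{r\in(0,1]:r^{2(\beta+1)-n}\int_{\BB_r(x)}Z^{p+1}\leq1\Big\},\qquad
\mathcal Mh(x)=\sup_{0<R\leq1}\Big(R^{-n}\int_{\BB_R(x)}h^q\Big)^{1/q}.
\]
The expression defining $r(x)$ is continuous and nondecreasing in $r$, and it equals $1$ at $r=r(x)$ if $r(x)<1$. The function $r(\cdot)$ is positive. It is $1$-Lipschitz because $\BB_{r(x)-|x-y|}(y)\subset\BB_{r(x)}(x)$.

\begin{claim}\label{Cl}
There is $C=C(n,p,L)$ such that $r(x)^{-(\beta+1)}\leq C\big(1+W(x)^\alpha\mathcal Mh(x)\big)$ for all $x$.
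\end{claim}

{\it Step 1. Rescaling.} Suppose the claim is false. Then there are data $W_j,v_j,b_j,G_j,g_j$ and points $x_j$ such that
\[
\delta_j:=r_j(x_j)^{\beta+1}\big(1+W_j(x_j)^\alpha\mathcal Mh_j(x_j)\big)\to0.
\]
Translate so that $x_j=0$. Multiply $v_j,b_j,G_j,g_j$ by $W_j(0)^\alpha$ and divide $W_j$ by $W_j(0)$. This preserves the hypotheses, $Z_j$ and $\delta_j$, so we may assume $W_j(0)=1$.

Let $d_j=r_j(0)\to0$, and choose $K_j\to\infty$ so slowly that $K_jd_j\to0$ and $K_j^n\delta_j^q\to0$. Start at $y=0$. Whenever $\BB_{K_jr_j(y)}(y)$ contains a point $y'$ with $r_j(y')<r_j(y)/2$, move to $y'$. The total displacement is at most $2K_jd_j$. The process stops, since $r_j$ is continuous and positive. We obtain $y_j$ and $\ell_j=r_j(y_j)$ with
\[
|y_j|\leq2K_jd_j,\qquad\ell_j\leq d_j,\qquad r_j\geq\ell_j/2\ \mbox{ on }\BB_{K_j\ell_j}(y_j).
\]
Define
\[
(\tilde W_j,\tilde v_j,\tilde b_j,\tilde G_j,\tilde g_j)(y)=(W_j,\ \ell_j^\beta v_j,\ \ell_j^\beta b_j,\ \ell_j^{\beta+1}G_j,\ \ell_j^{\beta+2}g_j)(y_j+\ell_jy).
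\]
These functions satisfy (\ref{EllEq}). On $\BB_{K_j}$ we have $\tilde W_j\to1$ and $\tilde b_j\to0$ uniformly. The bound $r_j\geq\ell_j/2$ shows that $\tilde v_j$ is bounded in $L^{p+1}_{loc}$, and $\ell_j<1$ gives $\int_{\BB_1}\tilde v_j^{p+1}\to1$. By the first condition in (\ref{q}),
\[
\int_{\BB_{K_j}}\big(|\tilde G_j|+|\tilde g_j|\big)^q\leq d_j^{\,q(\beta+1)-n}\int_{\BB_{3K_jd_j}}h_j^q\leq(3K_j)^n\delta_j^q\to0 .
\]

{\it Step 2. Passage to the limit.} Fix $R>0$. Let $\chi$ be the indicator function of $\BB_R$, and let $\mathcal N$ be the fundamental solution of $-\Delta$. On $\BB_R$,
\[
\tilde v_j-\tilde b_j=\mathcal N*(\chi\tilde W_j\tilde v_j^p)+\Div\big(\mathcal N*(\chi\tilde G_j)\big)+\mathcal N*(\chi\tilde g_j)+\mbox{a harmonic function}.
\]
The first term is bounded in $W^{2,(p+1)/p}(\BB_R)$, which embeds compactly in $L^{p+1}(\BB_R)$ because $p<p_S$. The next two terms tend to $0$ in $L^{p+1}(\BB_R)$ by Young's inequality and the second condition in (\ref{q}). The harmonic part is therefore bounded in $L^{p+1}(\BB_R)$, and so it is precompact in the interior.

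A subsequence of $\tilde v_j$ thus converges in $L^{p+1}_{loc}(\R^n)$ to some $U\geq0$ with $-\Delta U=U^p$ and $\int_{\BB_1}U^{p+1}=1$. Interior estimates along the exponents (\ref{Boot}) show that $U$ is locally bounded, hence classical. This contradicts Lemma \ref{Lem:Ell} (1) and proves Claim \ref{Cl}.

{\it Step 3. Integration.} Put $\rho_1=\rho W^{-2\alpha}$, so that $\rho Wv^{p+1}=\rho_1Z^{p+1}$. The values of $\rho_1$ on a unit ball are comparable. If $|x-y|<r(y)/2$, then $y\in\BB_{r(x)}(x)$ and $r(x)\leq\frac32r(y)$. By Fubini's theorem and Claim \ref{Cl},
\begin{align*}
\int\rho_1Z^{p+1}&\leq C\int\rho_1(x)\,r(x)^{-n}\int_{\BB_{r(x)}(x)}Z^{p+1}dy\,dx\leq C\int\rho_1\,r^{-2(\beta+1)}\\
&\leq C\int\rho W^{-2\alpha}+C\int\rho\,(\mathcal Mh)^2 .
\end{align*}
Apply the Hardy--Littlewood theorem in $L^{2/q}$ to $h^q$, restricted to a neighborhood of each unit cube, and sum over the cubes. This gives $\int\rho(\mathcal Mh)^2\leq C\int\rho h^2$ and completes the proof. \qed
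\end{proof}

\section{Blow-up rate; blow-up set}\label{Sec:Rate}

\begin{theorem}[Blow-up rate]\label{Thm:Rate}
Assume (\ref{H1}), $1<p<p_S$, $0\leq u_0\in X$ and $T<\infty$. There are constants $c,C>0$, depending only on $n,p,L$, such that
\[
c\leq(T-t)^\alpha\sup_xV(x,T)^\alpha u(x,t)\leq C
\]
for all $t$ sufficiently close to $T$. In particular, blow-up is of type I.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{Lem:Lower}. For the upper bound we first remove the part of $u$ that is not smoothed. Put $b=e^{-s-t}u_0$ and $z=v-b$. Then
\[
e^sz=\int_0^te^{-(t-\tau)}\CB(u+Vu^p)(\tau)\,d\tau .
\]
Hence $0\leq z\leq v$, and $z,\nabla z$ are $C^1$ in $s$ with values in $X$. Since $b_s=-(1+\eps)b$, equation (\ref{v}) gives
\begin{align}\label{z}
(1-\Delta)\big(z_s+(1+\eps)z\big)=Vv^p+\eps v .
\end{align}

Let $\eta\in(0,1)$ be a small number, to be fixed in terms of $n,p,L$. For $a\in\R^n$ let $\rho=e^{-\eta|x-a|}$. In this proof we use the inner product $\langle\varphi,\psi\rangle=\int\rho(\varphi\psi+\nabla\varphi\cdot\nabla\psi)$ and its norm. Set
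\[
N=\|z\|^2,\quad D=\|z_s\|^2,\quad P=\int\rho Vv^{p+1},\quad J=\frac N2-\frac P{p+1},\quad\Gamma=\int\rho\,\omega^{-2}.
\]
These are finite because $\omega^{-1}$ grows at most polynomially. Choose $s_0$, independent of $a$, such that for $s\geq s_0$ we have $T-t\leq1$, $\eps\leq\eta$ and $b\leq\eta V^{-\alpha}$. In Steps 1 and 2 we take $s\geq s_0$, and constants depend only on $n,p,L$, not on $\eta$.

By H\"older's inequality,
\begin{align}\label{Holder}
\int\rho v^2\leq CP^{\frac2{p+1}}\Gamma^{\frac{p-1}{p+1}},\qquad\int\rho Vv^pb\leq C\eta(P+\Gamma).
\end{align}
Test (\ref{z}) with $\rho\varphi$, where $\varphi=z$ or $\varphi=z_s$. Since $|\nabla\rho|\leq\eta\rho$, $\eps\leq\eta$ and $\int\rho v^2\leq C(N+\Gamma)$, we get
\begin{align}\label{Test}
\Big|\langle z_s+z,\varphi\rangle-\int\rho Vv^p\varphi\Big|\leq C\eta\|\varphi\|(D+N+\Gamma)^{1/2}.
\end{align}

{\it Step 1. The dissipation controls the solution.} For small $\eta$, (\ref{Test}) with $\varphi=z$ gives $N\leq C(D+P+\Gamma)$. Equation (\ref{z}) has the form (\ref{EllEq}) with
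\[
W=V(\cdot,t),\qquad G=\nabla z_s+\eps\nabla z,\qquad g=\eps b-z_s-z .
\]
So Proposition \ref{Prop:Liou} gives $P\leq C(D+\eta^2N+\Gamma+\int\rho v^2)$. We absorb the last term using (\ref{Holder}) and Young's inequality. For small $\eta$ we obtain
\begin{align}\label{Key}
N+P\leq C_0(D+\Gamma),\qquad C_0=C_0(n,p,L)\geq1 .
\end{align}
Next,
\[
J'=\langle z,z_s\rangle-\int\rho Vv^p(z_s+b_s)-\frac\eps{p+1}\int\rho\,\partial_tV\,v^{p+1}.
\]
Using (\ref{Test}) with $\varphi=z_s$, together with (\ref{H1}), (\ref{Holder}) and (\ref{Key}), we find
\begin{align}\label{Jprime}
|J'+D|\leq C\eta(D+\Gamma).
\end{align}

{\it Step 2. Lower bound for $J$.} We show that $J\geq-2C_0\Gamma$. Suppose that $H:=-J>2C_0\Gamma$ at some time. Since $H\leq P$, (\ref{Key}) gives $D\geq\Gamma$ at that time. Then (\ref{Jprime}) gives
\[
H'\geq(1-C\eta)D>0 .
\]
So $H>2C_0\Gamma$ at all later times, and the same estimates continue to hold. In particular $N+\Gamma\leq CD$. We also have $P-N=(p+1)H+\frac{p-1}2N$ and $P+\Gamma\leq C(N+H)$. Hence (\ref{Test}) with $\varphi=z=v-b$ and (\ref{Holder}) give
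\[
(p+1-C\eta)H+\Big(\frac{p-1}2-C\eta\Big)N\leq(1+C\eta)\sqrt{ND}.
\]
Since $p+1>2$, this contradicts Lemma \ref{Lem:Conc} when $\eta$ is small. We now fix $\eta$, requiring also that $C\eta\leq\frac12$ in (\ref{Jprime}).

{\it Step 3. A uniformly local bound.} By (\ref{Jprime}), and since $J\leq N\leq C_0(D+\Gamma)$,
\[
J'\leq-\frac D2+\Gamma\leq-\frac J{2C_0}+\frac32\Gamma .
\]
At $s=s_0$ the functions $\omega z$ and $\omega\nabla z$ are bounded, so $J(s_0)/\Gamma$ is bounded above uniformly in $a$. Hence there is $s_1$, independent of $a$, such that $|J|\leq4C_0\Gamma$ for $s\geq s_1$.

For such $s$ it follows that $\int_s^{s+1}D\leq C\Gamma$, and then $\int_s^{s+1}N\leq C\Gamma$ by (\ref{Key}). Since $\|z\|$ varies by at most $(\int_s^{s+1}D)^{1/2}$ on $[s,s+1]$, we get $N(s)\leq C\Gamma$. Therefore $P=(p+1)(N/2-J)\leq C\Gamma$. By (\ref{H1}),
\[
\Gamma\leq C\omega(a)^{-2},\qquad P\geq c\,\omega(a)^{-2}\int_{\BB_1(a)}(\omega v)^{p+1}.
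\]
As $a$ is arbitrary, $\|\omega v\|_{p+1,ul}\leq C(n,p,L)$ for $s\geq s_1$.

{\it Step 4. The pointwise bound.} By (\ref{v}) and (\ref{H1}), the function $Z=\omega v$ satisfies $Z_s+Z\leq C\tilde B*(Z^p+1)$. It is bounded for each fixed $s$. Integrating in $s$ and using (\ref{Young}) and (\ref{Boot}), we get
\[
\limsup_{s\to\infty}\|Z\|_{q_{j+1},ul}\leq C\Big(1+\limsup_{s\to\infty}\|Z\|_{q_j,ul}^p\Big).
\]
After finitely many steps, $\limsup_{s\to\infty}\|Z\|_\infty\leq C(n,p,L)$. \qed
\end{proof}

\begin{theorem}[Blow-up set]\label{Thm:Set}
Under the assumptions of Theorem \ref{Thm:Rate}, either $u(x,t)\to\infty$ as $t\to T$ for every $x\in\R^n$, or $u$ is bounded on $\BB_R\times[0,T)$ for every $R$.
\end{theorem}

\begin{proof}
Write (\ref{mu}) as $\partial_t\mu=\CB f$, where $f=\mu(1+Vu^{p-1})\geq0$. Suppose $u(x_1,t)$ does not tend to $\infty$ for some $x_1$. Since $\mu$ is nondecreasing in $t$, the function $h(t)=\CB f(x_1,t)$ is integrable on $(0,T)$.

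For $|x|\leq R$ and $|x-y|\geq1$ we have $B(x-y)\leq C_RB(x_1-y)$. Hence
\begin{align}\label{Local}
\partial_t\mu(x,t)\leq\int_{\BB_1(x)}B(x-y)f(y,t)\,dy+C_Rh(t)\qquad(|x|\leq R).
\end{align}
Also $\int_{\BB_R}f\leq C_Rh$ for every $R$. So $\mu(t)$ is bounded in $L^1_{loc}$.

By Theorem \ref{Thm:Rate}, $f\leq C\mu/(T-t)$. Let $\ell(t)=1+\log(T/(T-t))$. Suppose that $\|\mu(t)\|_{L^q(\BB_R)}\leq C_R\ell^j$ for all $R$. Then (\ref{Local}) and (\ref{Young}) give $\|\mu(t)\|_{L^r(\BB_R)}\leq C_R\ell^{j+1}$ for all $R$, whenever $0\leq1/q-1/r<2/n$. Starting from $q=1$, we reach $r=\infty$ in finitely many steps. Thus $f$ is locally bounded by a power of $\ell$, which is integrable in time. One more use of (\ref{Local}) shows that $\mu$ is bounded on $\BB_R\times[0,T)$. \qed
\end{proof}

\section{Asymptotic profile; type II blow-up}\label{Sec:Profile}

From now on $V=1$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product and norm of $H^1(\R^n)$. For $0\leq z\in H^1\cap L^\infty$ we set
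\[
J(z)=\frac12\|z\|^2-\frac1{p+1}\int z^{p+1},\qquad\nabla J(z)=z-\CB z^p,
\]
and we put $\delta=\min\{1,p-1\}$.

Assume (\ref{H2}), and pick $\ell$ with $\limsup_{|x|\to\infty}u_0<\ell<((p-1)T)^{-\alpha}$. Mollifying $(u_0-\ell')_+$, with $\ell'$ slightly less than $\ell$, we find $\psi\in C_c^\infty$ with $0\leq\psi\leq u_0$ and $u_0-\psi\leq\ell$. Let $A$ be the solution with initial value $u_0-\psi$. By comparison with $u$ and with the spatially constant solution starting from $\ell$, we have $0\leq A\leq u$, and $A$ is bounded on $\R^n\times[0,T]$.

The difference $w=u-A$ solves a linear equation $\partial_tw+w=\CB(c_Aw)$ with $c_A\in C([0,T);BC)$ and $w(0)=\psi$. Hence $w\in C^1([0,T);H^1\cap W^{1,\infty})$. In this section
\[
b=e^{-s}A,\qquad z=e^{-s}w=v-b .
\]

\begin{lemma}\label{Lem:Flow}
Let $p>1$. Assume (\ref{H2}) and that blow-up is of type I. Then $z(s)$ is bounded in $H^1\cap W^{1,\infty}$, and $\liminf_{s\to\infty}\|z(s)\|_\infty>0$. For large $s$,
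\begin{align}\label{Flow}
\|z_s+\nabla J(z)\|\leq Ce^{-\delta s},\qquad J(z)'\leq-\tfrac12\|\nabla J(z)\|^2+Ce^{-2\delta s}.
\end{align}
Moreover, $J(z(s))$ has a finite limit $J_\infty$, and $\nabla J(z(s))\to0$ in $H^1$.
\end{lemma}

\begin{proof}
We have $0\leq z\leq C$ and $0\leq b\leq Ce^{-s}$. Lemma \ref{Lem:Lower} gives the lower bound for $\|z\|_\infty$. By (\ref{v}),
\[
z_s+(1+\eps)z=\CB\big((z+b)^p-b^p+\eps z\big).
\]
The gradient of the right side is bounded, so $\nabla z$ is bounded. Next,
\[
0\leq(z+b)^p-b^p-z^p=p\int_0^z\big((\xi+b)^{p-1}-\xi^{p-1}\big)d\xi\leq Cb^\delta z .
\]
Hence $\Theta:=z_s+\nabla J(z)$ satisfies $\|\Theta\|\leq Ce^{-\delta s}\|z\|$. With $N=\|z\|^2$, $D=\|z_s\|^2$ and $J=J(z)$, we have
\[
J'=-D+\langle\Theta,z_s\rangle,\qquad\tfrac12N'=\tfrac{p-1}2N-(p+1)J+\langle\Theta,z\rangle .
\]

Let $C_1=4(p+1)/(p-1)$. We show that $N\leq C_1J$ for all large $s$. Suppose that $N>C_1J$ at a large time. At that time $\sqrt{ND}\geq\frac12N'\geq\frac{p-1}8N$, and so $\|\Theta\|\leq Ce^{-\delta s}\sqrt D$. If the time is large enough, this gives $J'\leq-c_1D$ with $c_1=4/(p+3)$. Thus $N$ increases and $J$ decreases, and the inequality $N>C_1J$ persists. Since $D\geq cN$, the function $H=-J$ eventually becomes positive. From then on $H'\geq c_1D$ and $(p+1)H\leq\frac12N'\leq\sqrt{ND}$. As $c_1(p+1)>2$, this contradicts Lemma \ref{Lem:Conc}.

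Consequently $J\geq0$ for large $s$, and
\[
J'\leq-\tfrac12\|\nabla J(z)\|^2+\tfrac12\|\Theta\|^2\leq-\tfrac12\|\nabla J(z)\|^2+Ce^{-2\delta s}J .
\]
So $J$ and $N$ are bounded, and (\ref{Flow}) holds. It follows that $J$ converges and $\int^\infty\|\nabla J(z)\|^2ds<\infty$. Finally, $z_s$ is bounded in $H^1$ and $z$ is bounded in $L^\infty$, so $s\mapsto\nabla J(z(s))$ is Lipschitz in $H^1$. Hence it tends to $0$. \qed
\end{proof}

\begin{theorem}[Type II blow-up, $p\geq p_S$]\label{Thm:II}
Let $V=1$, $n\geq3$, $p\geq p_S$ and $0\leq u_0\in BC$, and assume (\ref{H2}). Then
\[
\limsup_{t\to T}\,(T-t)^\alpha\|u(t)\|_\infty=\infty .
\]
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{Lem:Flow} applies. Choose $s_j\to\infty$ and $x_j$ with $z(x_j,s_j)\geq c>0$. A subsequence of $z(\cdot+x_j,s_j)$ converges, locally uniformly and weakly in $H^1$, to a nonzero solution $0\leq U\in H^1\cap L^\infty$ of $-\Delta U+U=U^p$. This contradicts Lemma \ref{Lem:Ell} (2). \qed
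\end{proof}

For $p<p_S$ we must rule out two things: the solution could split into several bumps, or a single bump could drift. One inequality excludes both. It holds because positive bumps lower the energy when they interact.

\begin{proposition}\label{Prop:Loj}
Let $1<p<p_S$. Let $z_j\geq0$ be bounded in $H^1\cap W^{1,\infty}$, with $\inf_j\|z_j\|_\infty>0$ and $\nabla J(z_j)\to0$ in $H^1$. Then there are an integer $m\geq1$ and a constant $C$ such that, along a subsequence,
\[
J(z_j)\to mJ(Q),\qquad J(z_j)-mJ(Q)\leq C\|\nabla J(z_j)\|^2 .
\]
\end{proposition}

\begin{proof}
We pass to subsequences freely.

{\it Step 1. Decomposition.} If $z_j(x_j)\geq c>0$, then $z_j(\cdot+x_j)$ converges to a translate of $Q$, locally uniformly and weakly in $H^1$, by Lemma \ref{Lem:Ell} (2). Suppose we have found $m$ sequences $x_j^i$, with mutual distances tending to $\infty$, such that $z_j(\cdot+x_j^i)\to Q$ in this sense. Put
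\[
Q_j^i=Q(\cdot-x_j^i),\qquad S_j=\sum_{i=1}^mQ_j^i,\qquad\phi_j=z_j-S_j .
\]
If $\|\phi_j\|_\infty$ does not tend to $0$, then points where $|\phi_j|\geq c$ move away from all the $x_j^i$. They provide one more sequence. Since $m\|Q\|^2\leq\sup_j\|z_j\|^2$, the process ends, with $m\geq1$ and $\|\phi_j\|_\infty\to0$.

Let $\Lambda_j=p\int_0^1(S_j+\tau\phi_j)^{p-1}d\tau$. Then
\begin{align}\label{Lin}
\phi_j-\CB(\Lambda_j\phi_j)=\nabla J(z_j)-\nabla J(S_j),\qquad\Big\|\Lambda_j-p\sum_i(Q_j^i)^{p-1}\Big\|_\infty\to0 .
\end{align}
The sequence $\phi_j$ is bounded in $L^2$ and tends to $0$ uniformly, and $Q^{p-1}\in L^1$. Hence $\int\Lambda_j\phi_j^2\to0$. Also $\nabla J(S_j)\to0$, by Lemma \ref{Lem:Bumps} in the Appendix. Pairing the first identity in (\ref{Lin}) with $\phi_j$ gives $\|\phi_j\|\to0$. In particular $J(z_j)\to mJ(Q)$.

{\it Step 2. Choice of the centers.} Replace the $x_j^i$ by points that minimize $\|z_j-\sum_iQ(\cdot-x^i)\|$ subject to $|x^i-x_j^i|\leq1$. The new sum differs from the old one by $o(1)$ in $H^1$, so each center moves by $o(1)$. The conclusions of Step 1 remain true. The minimum is interior, so $\langle\phi_j,\partial_lQ_j^i\rangle=0$ for all $i,l$. We show that
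\begin{align}\label{Inv}
\|\phi_j\|\leq C\|\phi_j-\CB(\Lambda_j\phi_j)\|\leq C\big(\|\nabla J(z_j)\|+\|\nabla J(S_j)\|\big).
\end{align}
If the first inequality fails, then $\psi_j=\phi_j/\|\phi_j\|$ satisfies $\psi_j-\CB(\Lambda_j\psi_j)\to0$ in $H^1$. Any weak limit of $\psi_j(\cdot+x_j^i)$ lies in the kernel of $-\Delta+1-pQ^{p-1}$ and is orthogonal to every $\partial_lQ$. It vanishes by Lemma \ref{Lem:Ell} (3). Rellich's theorem and (\ref{Lin}) now give $\int\Lambda_j\psi_j^2\to0$. Hence $\|\psi_j\|\to0$, which is absurd.

{\it Step 3. The energy.} By the convexity of $\xi\mapsto\xi^{p+1}$ and (\ref{Inv}),
\begin{align*}
J(z_j)&\leq J(S_j)+\langle\nabla J(S_j),\phi_j\rangle+\tfrac12\|\phi_j\|^2\\
&\leq J(S_j)+C\|\nabla J(S_j)\|^2+C\|\nabla J(z_j)\|^2 .
\end{align*}
By Lemma \ref{Lem:Bumps}, $J(S_j)+C\|\nabla J(S_j)\|^2\leq mJ(Q)$ for large $j$. \qed
\end{proof}

\begin{theorem}[Universal profile, $p<p_S$]\label{Thm:Profile}
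Let $V=1$, $1<p<p_S$ and $0\leq u_0\in BC$, and assume (\ref{H2}). Then there are $x_0\in\R^n$ and $C,\gamma>0$ such that (\ref{Profile}) holds for $0\leq t<T$. In particular, $u(x,t)\to\infty$ as $t\to T$ for every $x\in\R^n$.
\end{theorem}

\begin{proof}
Blow-up is of type I by Theorem \ref{Thm:Rate}, so Lemma \ref{Lem:Flow} applies. Thus Proposition \ref{Prop:Loj} applies to $z(s_j)$ for every sequence $s_j\to\infty$, and the limit $mJ(Q)$ is always $J_\infty$. In particular $J_\infty>0$, since $J(Q)=\big(\frac12-\frac1{p+1}\big)\|Q\|^2$. Moreover, for some $C$ and all large $s$,
\[
J(z(s))-J_\infty\leq C\|\nabla J(z(s))\|^2 .
\]
Indeed, a sequence $s_j\to\infty$ violating this with $C=j$ would contradict the proposition.

Let $\Phi=J(z)-J_\infty+C_2e^{-2\delta s}$ with $C_2$ large. By (\ref{Flow}) and the last inequality,
\[
\Phi'\leq-\tfrac12\big(\|\nabla J(z)\|^2+e^{-2\delta s}\big)\leq-c\,\Phi
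\]
for large $s$. The function $\Phi$ decreases to $0$, so $0<\Phi\leq Ce^{-cs}$. Using (\ref{Flow}) again,
\[
\int_s^{s+1}\|z_s\|^2\leq C\Phi(s)\leq Ce^{-cs}.
\]
Summing over unit intervals, we see that $z(s)$ converges in $H^1$ at an exponential rate. The limit is a bounded nonnegative solution of $-\Delta U+U=U^p$ with $J(U)=J_\infty>0$. Hence $U=Q(\cdot-x_0)$ for some $x_0$.

Since $\nabla z$ is bounded, the inequality $\|\phi\|_\infty\leq C\|\phi\|_2^{2/(n+2)}\|\nabla\phi\|_\infty^{n/(n+2)}$ gives exponential convergence in $L^\infty$. Finally, $v-z=O(e^{-s})$ and $e^{-s}=((p-1)(T-t))^\alpha$. This proves (\ref{Profile}). \qed
\end{proof}

\begin{remark}
The strict inequality in (\ref{H2}) cannot be relaxed. Positive constant data give equality, and their profile is the constant $1$. For $1<p\leq1+2/n$ every nontrivial nonnegative solution blows up \cite{CYW}. In this range Theorem \ref{Thm:Profile} therefore describes all nontrivial solutions whose initial value vanishes at infinity.
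\end{remark}

\begin{remark}\label{Rem:Visc}
Suppose $u$ solves $\partial_tu-k\Delta\partial_tu=\Delta u+u^p$ with $k>0$. Then $k^\alpha u(\sqrt k\,x,kt)$ solves (\ref{Main}), and (\ref{H2}) is invariant under this change. So for $p<p_S$,
\[
((p-1)(T-t))^\alpha u(x,t)\to Q\Big(\frac{x-x_0}{\sqrt k}\Big)\qquad\mbox{uniformly in $x$}.
\]
The viscosity sets the width of the profile but not its height $Q(0)$. We have $Q(0)>1$; for $n=1$, $Q(0)=((p+1)/2)^\alpha$. For $k=0$ the limit at a blow-up point is $1$, and decaying solutions have a compact blow-up set \cite{GK89}. Both facts fail for every $k>0$.
\end{remark}

\section{Single-point blow-up}\label{Sec:Single}

Let $n\geq3$ and $p>p_S$, so that
\[
\vartheta=\frac{n-2}2-\frac n{p+1}>0 .
\]
For a nonzero function $0\leq u\in H^1\cap BC$ we set $\varphi=\CB u^p$ and
\[
N=\|u\|^2,\quad P=\int u^{p+1},\quad Y=\int u^p\varphi,\quad F=\int u^{p-1}\varphi^2,\quad\kappa=\frac P{N^{(p+1)/2}} .
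\]
Since $P=\langle u,\varphi\rangle$ and $Y=\|\varphi\|^2$, we have $Y\geq P^2/N=\kappa^2N^p$. The Cauchy--Schwarz inequality gives $PF\geq Y^2$. Equality would make $\varphi$ a multiple of $u$, which the Pohozaev identity forbids. We need a quantitative form of this fact.

\begin{proposition}\label{Prop:Poh}
There is $c_n>0$, depending only on $n$, such that if $u$ is radially nonincreasing, then
\[
PF\geq\big(1+c_n\vartheta^4\bar\kappa^4\big)Y^2,\qquad\bar\kappa=\min\{1,\kappa\}.
\]
\end{proposition}

\begin{proof}
Constants in this proof depend only on $n$. Let $f=u^p$, and let $r_n$ be the radius of a ball of volume $1$. For $|x|\leq r_n$, monotonicity gives
\[
\varphi(x)\geq f(x)\,|\BB_{|x|}|\,B(2x)\geq c|x|^2f(x).
\]
For $|x|\geq r_n$, it gives $f(x)^2\leq N^p(|x|/r_n)^{-np}$. Since $np>np_S>n+2$, we obtain
\begin{align}\label{Mom}
\int|x|^2f^2\leq C(Y+N^p)\leq C\bar\kappa^{-2}Y .
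\end{align}

For $1\leq\lambda\leq2$ put $f_\lambda(x)=\lambda^nf(\lambda x)$. Write $[g]^2=\int g\,\CB g$, so that $[f]^2=Y$. Since $1+\lambda^2|\xi|^2\leq\lambda^2(1+|\xi|^2)$, Plancherel's theorem gives $[f_\lambda]^2\geq\lambda^{n-2}Y$. Moreover,
\[
f_\lambda-f=\Div\int_1^\lambda xf_\tau\,\frac{d\tau}\tau,\qquad[\Div G]^2\leq\|G\|_2^2 .
\]
So (\ref{Mom}) gives $[f_\lambda-f]^2\leq C\bar\kappa^{-2}(\lambda-1)^2Y$. Therefore
\[
\int f_\lambda\varphi=\tfrac12\big([f_\lambda]^2+[f]^2-[f_\lambda-f]^2\big)\geq\Big(1+\frac{n-2}2(\lambda-1)-C\bar\kappa^{-2}(\lambda-1)^2\Big)Y .
\]
On the other hand, H\"older's inequality gives
\[
\int f_\lambda u\leq\lambda^{n/(p+1)}P\leq\Big(1+\frac n{p+1}(\lambda-1)+C(\lambda-1)^2\Big)P .
\]
Take $\lambda=1+c\,\vartheta\bar\kappa^2$ with $c$ small. The last two estimates yield
\[
\int f_\lambda\Big(\varphi-\frac YPu\Big)\geq c\,\vartheta^2\bar\kappa^2Y .
\]
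By monotonicity, $0\leq f_\lambda\leq2^nu^p$. So the left side is at most
\[
2^nP^{1/2}\Big(\int u^{p-1}\Big(\varphi-\frac YPu\Big)^2\Big)^{1/2}=2^n(PF-Y^2)^{1/2},
\]
and the proposition follows. \qed
\end{proof}

As $p\to\infty$ we have $\vartheta\to(n-2)/2$. So there is $p_*=p_*(n)>p_S$ such that $p\,c_n\vartheta^4>1$ for all $p>p_*$.

\begin{theorem}[Single-point blow-up, $p>p_*$]\label{Thm:Single}
Let $V=1$, $n\geq3$ and $p>p_*(n)$. Let $0\leq u_0\in H^1\cap BC$ be radially nonincreasing, and assume $T<\infty$. Then
\[
\sup_{t<T}\|u(t)\|_{H^1}<\infty,\qquad u(x,t)\leq C|x|^{-(n-2)/2}.
\]
In particular, the origin is the only blow-up point.
\end{theorem}

\begin{proof}
Since $u$ solves a linear equation with coefficient $u^{p-1}\in C([0,T);BC)$, we have $u\in C^1([0,T);H^1\cap BC)$. The operator $\CB$ preserves radial monotonicity, so by (\ref{mu}) each $u(t)$ is radially nonincreasing. It suffices to bound $N$. The pointwise estimate then follows from Sobolev's inequality and monotonicity.

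Suppose that $N$ is unbounded. Primes now denote $d/dt$.

{\it Step 1. The quotient $\kappa$ has a positive limit.} Let $H=\frac P{p+1}-\frac12\int|\nabla u|^2$. Then
\begin{align}\label{Energy}
H'=\|\partial_tu\|^2,\qquad(p+1)H\leq\tfrac12N'=P-\int|\nabla u|^2\leq P .
\end{align}
If $H\leq0$ on $[0,T)$, then $\int_0^T\|\partial_tu\|^2dt<\infty$ and $N$ is bounded. So $H>0$ near $T$, and $N$ increases to $\infty$. Near $T$ we have
\[
H'\geq\frac{(N')^2}{4N}\geq\frac{p+1}2\,H\,\frac{N'}N .
\]
Hence $(p+1)HN^{-(p+1)/2}$ is positive and nondecreasing. It differs from $\kappa$ by $O(N^{(1-p)/2})$. Therefore $\kappa\to\kappa_\infty\in(0,\infty]$, and $P\to\infty$.

{\it Step 2. An upper bound for $P$.} We have $\partial_tu=\varphi+\CB u-u$, $\CB u\geq0$ and $\int u^p\CB u\leq P$. Hence
\[
(p+1)(Y-P)\leq P'\leq(p+1)Y,\qquad Y'=2p\int u^{p-1}\varphi\,\partial_tu\geq2p(F-Y).
\]
Set $\kappa_1=\min\{1,\kappa_\infty/2\}$ and $\theta=\frac{2p}{p+1}\big(1+c_n\vartheta^4\kappa_1^4\big)$. Near $T$, Proposition \ref{Prop:Poh} gives
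\[
\frac{Y'}Y\geq\theta(p+1)\frac YP-2p\geq\theta\frac{P'}P-2p .
\]
Thus $Y\geq cP^\theta$. As $\theta>1$ and $P\to\infty$, we get $P'\geq cP^\theta$ near $T$, and so
\begin{align}\label{Pup}
P\leq C(T-t)^{-1/(\theta-1)} .
\end{align}

{\it Step 3. Conclusion.} Suppose $\kappa_\infty<\infty$. Then $N'\leq CN^{(p+1)/2}$ and $N\to\infty$, so $N\geq c(T-t)^{-2/(p-1)}$. Hence $P\geq c(T-t)^{-(p+1)/(p-1)}$. This contradicts (\ref{Pup}), because $\theta-1>\frac{p-1}{p+1}$.

Suppose $\kappa_\infty=\infty$. Then $\kappa_1=1$, and $\theta>2$ by the choice of $p_*$. By (\ref{Pup}), $P$ is integrable on $(0,T)$. By (\ref{Energy}), $N$ is bounded, which is again a contradiction. \qed
\end{proof}

\begin{remark}
The assumption $T<\infty$ in Theorems \ref{Thm:II}--\ref{Thm:Single} is met by many data. By (\ref{Energy}) and Lemma \ref{Lem:Conc}, it holds for any $p>1$ whenever $0\leq u_0\in H^1\cap BC$ and $H(0)>0$. In particular it holds for large multiples of any nonzero such function.
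\end{remark}

\section{Appendix}

We prove the estimate for sums of ground states used in Proposition \ref{Prop:Loj}. Let $1<p<p_S$ and $x^1,\dots,x^m\in\R^n$, and put
\[
Q_i=Q(\cdot-x^i),\qquad S=\sum_iQ_i,\qquad d=\min_{i\neq l}|x^i-x^l|,\qquad I=\sum_{i\neq l}\int Q_i^pQ_l .
\]
For $m=1$ we have $J(S)=J(Q)$ and $\nabla J(S)=0$, and nothing more is needed.

\begin{lemma}\label{Lem:Bumps}
Let $m\geq2$. As $d\to\infty$, we have $I\to0$ and $J(S)\to mJ(Q)$, and
\[
J(S)\leq mJ(Q)-\frac{p-1}{2(p+1)}I,\qquad\|\nabla J(S)\|^2=o(I).
\]
\end{lemma}

\begin{proof}
The two limits follow from the decay of $Q$. Since $\langle Q_i,Q_l\rangle=\int Q_i^pQ_l$, we have $\|S\|^2=m\|Q\|^2+I$. By convexity, $S^p\geq Q_i^p+pQ_i^{p-1}(S-Q_i)$. Multiplying by $Q_i$, summing over $i$ and integrating, we get
\[
\int S^{p+1}\geq m\int Q^{p+1}+pI .
\]
Hence $J(S)\leq mJ(Q)+\big(\frac12-\frac p{p+1}\big)I$, which is the stated bound.

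At a given point let $q_1\geq q_2$ be the two largest of the values $Q_i$. Then $q_2\leq Q(d/2)$, where $Q$ is regarded as a function of the radius. With $\delta=\min\{1,p-1\}$,
\[
\Big(S^p-\sum_iQ_i^p\Big)^2\leq Cq_1^{2p-2}q_2^2=C\big(q_1^{p-2}q_2\big)\,q_1^pq_2\leq Cq_2^{\delta}\,q_1^pq_2 .
\]
In the last step we used $q_1\leq Q(0)$ if $p\geq2$, and $q_1\geq q_2$ if $p<2$. Since $\nabla J(S)=\CB(\sum_iQ_i^p-S^p)$, it follows that $\|\nabla J(S)\|^2\leq CQ(d/2)^\delta I$. \qed
\end{proof}

\end{document}
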